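\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\CA{{\mathcal{A}}} \def\CD{{\mathcal{D}}} \def\CE{{\mathcal{E}}}
\def\CF{{\mathcal{F}}} \def\CI{{\mathcal{I}}}
\def\F{{\mathbb{F}}}   \def\Z{{\mathbb{Z}}}   \def\bH{{\mathbf{H}}}
\def\fm{{\mathfrak{m}}} \def\fn{{\mathfrak{n}}}
\def\Hombar{\underline{\mathrm{Hom}}} \def\Endbar{\underline{\mathrm{End}}}
\def\modbar{\underline{\mathrm{mod}}}
\def\Id{\mathrm{Id}} \def\Ind{\mathrm{Ind}} \def\Res{\mathrm{Res}}
\def\tr{\mathrm{tr}} \def\diag{\mathrm{diag}} \def\ten{\otimes}

\title[The graded center modulo almost vanishing elements]{On the graded center of the
stable category of a finite $p$-group modulo almost vanishing elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

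\begin{document}

\begin{abstract}
Let $P$ be a finite $p$-group of rank at least $2$, other than a Klein four group, and
let $k$ be an algebraically closed field of characteristic $p$. We show that the graded
center of $\modbar(kP)$ remains infinite-dimensional in every degree $n\leq -2$ when all
almost vanishing elements are factored out; in wild type the dimension is $2^{|k|}$. In
degree $-1$ the quotient is zero. For a class of groups containing the abelian groups of
wild type and the noncyclic groups of odd prime exponent, $-1$ is the only degree in
which the quotient has finite dimension. This strengthens theorems of Linckelmann and
Stancu, and answers their question on generators of the graded center for every finite
$p$-group except $Q_8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of prime characteristic $p$ and $P$ a nontrivial
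finite $p$-group. The stable category $\modbar(kP)$ of finitely generated $kP$-modules is
triangulated, with shift $\Sigma=\Omega^{-1}$. Its graded center
$Z^*=Z^*(\modbar(kP))$ has as elements of degree $n$ the natural transformations
$z:\Id\to\Sigma^n$ such that $\Sigma z=(-1)^nz\Sigma$. Evaluation at $k$ maps $Z^*$ onto
$\hat H^*(P;k)$, with nilpotent kernel $\CI$. Linckelmann and Stancu
\cite[Theorems 1.1, 1.2]{LS} proved that if $P$ has rank at least $2$, then $\CI^n$ is
infinite-dimensional whenever $n$ is odd or $p=2$.

Their elements, like those of \cite{Li1}, come from almost split sequences. An element
$z\in Z^n$ is called {\it almost vanishing} if $z_U\circ\varphi=0$ whenever $U$ is
indecomposable and $\varphi:X\to U$ is not a split epimorphism. These elements span an
ideal $\CA$, and we set
$$\bar Z^*=Z^*/\CA\ .$$
If $z\in\CA^n$ is nonzero on an indecomposable module $U$, then
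$\Sigma^nU\cong\Omega U$; see \cite[\S 2]{LS}. For the Klein four group one has
$\CI=\CA$ by \cite[Theorem 1.3]{LS}, and it is asked there for which $P$ the graded
center is generated by Tate cohomology and $\CA$. Carlson and Webb \cite{CW} showed that,
under conditions on the Auslander--Reiten quiver, elements supported on finitely many
shift orbits are almost vanishing. For dihedral groups they constructed elements which
are not, and they showed that elements of their kind do not occur in wild type.

We show that the graded center stays infinite-dimensional after $\CA$ has been factored
out.

\begin{Theorem} \label{negative}
Let $P$ be a finite $p$-group of rank at least $2$ which is not a Klein four group, and
let $n\leq -2$. The elements of $\CI^n$ which vanish on all periodic modules form an
infinite-dimensional space, and this space embeds into $\bar Z^n$. If $P$ is neither
dihedral nor semidihedral, then this space, $\bar Z^n$ and $Z^n$ all have dimension
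$2^{|k|}$.
\end{Theorem}

The Klein four group has to be excluded, and so does the next degree: we have
$\bar Z^{-1}=0$ for every $P$, by Proposition \ref{minusone} below. For nonnegative
degrees we use a different construction, which needs a hypothesis on $P$.

\begin{Theorem} \label{alldegrees}
Let $P$ be a finite $p$-group. Suppose that the centraliser of some (possibly trivial)
elementary abelian subgroup of $P$ has order greater than $4$ and is a direct product of
two nontrivial groups, one of them cyclic. Then $\bar Z^n$ is infinite-dimensional if and
only if $n\neq -1$.
\end{Theorem}

\begin{Corollary} \label{examples}
The space $\bar Z^n$ is infinite-dimensional for all $n\neq -1$ in each of the following
cases.

\smallskip\noindent (i) $P$ is abelian, noncyclic, and of order greater than $4$.

\smallskip\noindent (ii) $p$ is odd, $P$ is noncyclic, and some element of order $p$ lies
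outside the Frattini subgroup of $P$.

\smallskip\noindent (iii) $P$ has a self-centralising noncyclic elementary abelian
subgroup of order greater than $4$.
\end{Corollary}

Case (ii) contains the noncyclic groups of odd prime exponent and the extraspecial groups
of odd order. There is no parity condition on $n$ in these statements. As
Tate--Hochschild cohomology is finite-dimensional in each degree, the quotients remain
infinite-dimensional if its image is factored out as well. The question from \cite{LS}
has the following answer.

\begin{Corollary} \label{generation}
Let $P$ be a nontrivial finite $p$-group not isomorphic to $Q_8$. Then $Z^*$ is generated
by Tate cohomology and the almost vanishing elements if and only if $|P|\leq 4$.
\end{Corollary}

The proofs use Tate duality, which turns $Z^n$ into a space of trace functions on
self-extensions of degree $-n-1$. For Theorem \ref{negative} we complete the stable
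category at a point of the cohomology variety, where nonperiodic modules become periodic,
and take traces on multiplicity spaces. The completion is a variant of central
localisation (see e.g. \cite{BIK}). For Theorem \ref{alldegrees} we evaluate known traces
on $p^i$-th powers and extract $p^i$-th roots. This operation goes back to Brauer and
K\"ulshammer \cite{Kue}; it was carried over to graded categories and their centers by
Volkov and Zvonareva \cite{VZ}. The main work is to produce nilpotent self-extensions for
which arbitrarily high powers have nonzero trace.

One would like the conclusion of Theorem \ref{alldegrees} for every $P$ of wild
representation type. We can neither prove nor disprove this in degrees $n\geq 0$; the
smallest wild group not covered is $C_4\rtimes C_4$. We also leave open the case
$P=Q_8$ of Corollary \ref{generation}.

\section{Background material} \label{background}

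All groups are finite $p$-groups. Modules are finitely generated right modules, so that
maps between free modules are matrices acting on columns. Let $A=kG$ and let $s:A\to k$
be the coefficient of $1$. A {\it complete resolution} is an exact complex $(T,d)$ of
finitely generated free $A$-modules, with $d$ of degree $1$. We identify $\modbar(A)$
with the homotopy category of complete resolutions, and write
$\CE^i(U,V)=\Hombar_A(U,\Sigma^iV)$. This is the space of maps $a$ of degree $|a|=i$ with
$da=(-1)^iad$, modulo those of the form $db+(-1)^ibd$. Products are given by composition.
An element of $Z^n(\modbar(A))$ is then a family $z_U\in\CE^n(U,U)$ such that
$$z_Va=(-1)^{n|a|}az_U$$
for all homogeneous $a\in\CE^*(U,V)$. For $a\in\CE^{-1}(T,T)$ set
$$\langle a\rangle=s(\tr(da:T^0\to T^0))\ .$$
Tate duality says that $\langle ab\rangle$ is a perfect pairing between $\CE^i(U,V)$ and
$\CE^{-1-i}(V,U)$, and that $\langle ab\rangle=\langle ba\rangle$; see e.g.
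\cite[\S 2]{Li2}. No sign occurs in the last formula because
$(-1)^js(\tr(da:T^j\to T^j))$ is independent of $j$.

A {\it trace of degree $m$} is a family of linear forms $\tau:\CE^m(U,U)\to k$, one for
each module $U$, such that $\tau(ab)=(-1)^{|a||b|}\tau(ba)$ for all homogeneous
$a\in\CE^*(U,V)$ and $b\in\CE^*(V,U)$ with $|a|+|b|=m$. The trace of a matrix of
morphisms is the sum of the traces of its diagonal entries. A trace for a subgroup,
composed with restriction, is a trace for $G$. The next two lemmas are formal; compare
\cite{VZ}.

\begin{Lemma} \label{duality}
Sending $z$ to the family $f\mapsto\langle zf\rangle$ is an isomorphism from
$Z^n(\modbar(A))$ onto the space of traces of degree $-n-1$. We have $z_U=0$ if and only
if the corresponding trace vanishes on $\CE^{-n-1}(U,U)$.
\end{Lemma}

\begin{proof}
By duality, arbitrary families $(z_U)$ correspond to arbitrary families of linear forms,
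and the last statement holds. If $|a|+|b|=-n-1$ then $|a||b|\equiv n|a|$ modulo $2$, and
$\langle z_Uba\rangle=\langle az_Ub\rangle$. So the trace condition says that
$z_Va-(-1)^{n|a|}az_U$ is orthogonal to every $b$, that is, zero.
\end{proof}

\begin{Lemma} \label{roots}
Let $w$ be a power of $p$ and $\tau$ a trace of degree $wm$. Then
$f\mapsto\tau(f^w)^{1/w}$ is a trace of degree $m$.
\end{Lemma}

\begin{proof}
We may assume $w=p$. The mixed words in $(f+f')^p$ fall into orbits of length $p$ under
cyclic rotation. As $(-1)^{(p-1)m^2}=1$ in $k$, the form $\tau$ is constant on each
orbit. So the function is additive, and it clearly commutes with scalars. Finally,
$\tau((ab)^p)=(-1)^{|a|(pm-|a|)}\tau((ba)^p)$, and this sign equals $(-1)^{|a||b|}$ in
$k$.
\end{proof}

\begin{Lemma} \label{avtraces}
Let $\tau$ be the trace of degree $m$ corresponding to $z$.

\smallskip\noindent (i) The element $z$ is almost vanishing if and only if $\tau(f)=0$
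for every indecomposable $U$ and every noninvertible $f\in\CE^m(U,U)$.

\smallskip\noindent (ii) If $z$ is almost vanishing, then $\tau(f)=0$ for every module
$U$ and every nilpotent $f\in\CE^m(U,U)$.
\end{Lemma}

\begin{proof}
If $z$ is almost vanishing and $f$ is as in (i), then $zf=0$. Conversely, suppose that
the condition in (i) holds and that $\varphi:X\to U$ is not a split epimorphism. Then no
$\varphi b$ with $b\in\CE^m(U,X)$ is invertible. Hence $\langle z_U\varphi b\rangle=0$
for all $b$, and $z_U\varphi=0$. This shows (i).

For (ii), note that by (i) the trace vanishes on the radical of the category. We may
therefore compute modulo the radical, where every morphism splits. Choose $b$ with
$fbf=f$. Then $e=fb$ is an idempotent of degree $0$, and if $U\neq 0$ then $e\neq 1$,
since $f$ is nilpotent. We have $\tau(f)=\tau(ef)=\tau(fe)$, and $fe=efe$ is a nilpotent
self-extension of the image of $e$. The result follows by induction on the number of
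indecomposable summands of $U$.
\end{proof}

\begin{Proposition} \label{minusone}
Every element of $Z^{-1}(\modbar(A))$ is almost vanishing.
\end{Proposition}

\begin{proof}
Let $\tau$ be a trace of degree $0$ and $f$ a nilpotent module endomorphism of $U$.
Factor $f=ab$ through its image $U'$. Then $\tau(f)=\tau(ba)$, where $ba$ is the
restriction of $f$ to $U'$. By induction on the dimension, $\tau(f)=0$. Noninvertible
endomorphisms of indecomposable modules are nilpotent, so Lemma \ref{avtraces} (i)
applies.
\end{proof}

The algebras $Z(A)$ and $H^*(G;k)$ map to the graded center. We need two more standard
sources of central elements, the second of which is due to Eisenbud \cite[\S 1]{Eis}.
Choose bases in the terms of all complete resolutions.

\begin{Lemma} \label{operators}
(i) If $\partial$ is a $k$-linear derivation of $A$, the matrices $\partial(d)$ define
an element of $Z^1(\modbar(A))$, again denoted by $\partial$.

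\smallskip\noindent (ii) Let $A=\tilde A/\omega\tilde A$, where $\omega$ is a central
element of $\tilde A$ which is not a zero divisor. Lift the matrices $d$ to $\tilde A$
and write $\tilde d^2=\omega\tilde\eta$. The images of $\tilde\eta$ over $A$ define an
element $\eta\in Z^2(\modbar(A))$.
\end{Lemma}

\begin{proof}
Let $da=(-1)^iad$. Applying $\partial$ gives $d\partial(d)=-\partial(d)d$ and
$$\partial(d)a-(-1)^ia\partial(d)=-(d\partial(a)-(-1)^i\partial(a)d)\ ,$$
whence (i). In (ii), $\tilde\eta$ commutes with $\tilde d$. If
$\tilde d\tilde a-(-1)^i\tilde a\tilde d=\omega\tilde b$, then
$\eta a-a\eta=db+(-1)^ibd$. Taking for $a$ an identity map shows that the classes do not
depend on the choices.
\end{proof}

Let $V_G$ be the maximal ideal spectrum of $H^{ev}(G;k)$; we refer to
\cite[Chapter 5]{Ben} for varieties of groups and modules. If $E$ is elementary abelian,
then $V_E$ is a vector space whose dimension is the rank of $E$. Call $\lambda\in V_E$
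{\it generic} if it does not come from a proper subgroup of $E$. By Quillen's
stratification theorem \cite[\S 5.6]{Ben}, every point of $V_G$ is the image of a generic
point $\lambda\in V_E$ for some $E\leq G$, and the pair $(E,\lambda)$ is unique up to
conjugacy in $G$.

\begin{Lemma} \label{points}
Let $E\neq 1$ be an elementary abelian subgroup of $P$, let $\lambda\in V_E$ be generic,
set $C=C_P(E)$, and let $\fm\in V_C$ be the image of $\lambda$.

\smallskip\noindent (i) For $G\leq C$, there is exactly one point of $V_G$ above $\fm$ if
$E\leq G$, and none otherwise.

\smallskip\noindent (ii) If $t\in P\smallsetminus C$ and $E^t\leq C$, then no point of
the line $k\lambda^t$ maps to $\fm$.
\end{Lemma}

\begin{proof}
The pair $(E,\lambda)$ has no other conjugates in $C$, which gives (i). If (ii) fails,
then $E^t=E$ and $\lambda$ is an eigenvector of $t$. The eigenvalue is $1$, as $t$ has
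$p$-power order. The fixed points of $t$ in $V_E$ come from $C_E(t)$, so $t$ centralises
$E$, a contradiction.
\end{proof}

\section{On some nonperiodic modules} \label{local}

Keep the notation of Lemma \ref{points}. Let $\hat R$ be the completion of
$R=H^{ev}(C;k)$ at $\fm$. For $G\leq C$ and $kG$-modules $U$, $V$ set
$$\CE^*_\lambda(U,V)=\CE^*(U,V)\ten_R\hat R\ .$$
This is graded by $\Z/2$. Some homogeneous element of $R$ of positive degree is a unit in
$\hat R$, so ordinary cohomology in place of Tate cohomology gives the same module. By
the Evens--Venkov theorem it is finitely generated over $\hat R$.

Let $\CD_G$ be the idempotent completion of the category whose objects are the
$kG$-modules and whose morphisms are the even elements of $\CE^*_\lambda(U,V)$. As
$\hat R$ is complete, $\CD_G$ is a Krull--Schmidt category. Induction, restriction,
$\Sigma$ and $\CE^*_\lambda$ extend to these categories, and $\Sigma^2\cong\Id$. Since
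$\hat R$ is flat over $R$, exact triangles of modules give long exact sequences for
$\CE^*_\lambda$. Set
$$O_G=\CE^*_\lambda(k,k)\ ,\qquad \bH(W)=\CE^*_\lambda(k,W)\quad (W\in\CD_G)\ ,$$
and let $\dim W$ be the Krull dimension of the $\hat R$-module $\bH(W)$. Induction
preserves $\dim W$, by Shapiro's lemma, and $\dim W\leq 1$ if $W$ is a periodic module.
Every module has a filtration with trivial factors, so $\bH(W)=0$ implies $W=0$. By
Lemma \ref{points} (i), the ring $O_G$ is local if $E\leq G$, and $\CD_G=0$ otherwise.

We will use the following remark. Let $\Gamma$ be a finite $\hat R$-algebra graded by a
group of prime order $\ell$, whose identity component is local. The homogeneous nonunits
span a graded ideal $J$. Modulo $\fm$ this ideal is spanned by nilpotent elements, hence
is nilpotent, and so $J$ lies in the radical of $\Gamma$. In $\Gamma/J$ the identity
component is $k$ and all nonzero homogeneous elements are units. Thus
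\begin{equation} \label{residue}
\Gamma/J\cong k\quad\mbox{or}\quad\Gamma/J\cong k[t]/(t^\ell-1)\ .
\end{equation}
A first consequence is a version of Green's indecomposability theorem \cite{Gre}.

\begin{Lemma} \label{green}
Let $E\leq H\leq C$ and let $W\in\CD_H$ be indecomposable. Then $\Ind_H^CW$ is
indecomposable. If $p$ is odd and $W\not\cong\Sigma W$, then
$\Ind_H^CW\not\cong\Sigma\Ind_H^CW$.
\end{Lemma}

\begin{proof}
It suffices to induce to a group $G$ in which $H$ is normal of index $p$. By adjunction,
$\CE^*_\lambda(\Ind_H^GW,\Ind_H^GW)$ is graded by $G/H$, with identity component
$\CE^*_\lambda(W,W)$, and likewise for the even parts. By (\ref{residue}) with $\ell=p$,
such an algebra is local if its identity component is. Applied to the even parts, this
gives the first statement. It also gives the second, because for odd $p$ and
indecomposable $W$, (\ref{residue}) with $\ell=2$ shows that $\CE^*_\lambda(W,W)$ is
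local exactly if $W\not\cong\Sigma W$.
\end{proof}

\begin{Lemma} \label{multiplicity}
Let $m$ be an integer and let $W\in\CD_C$ be indecomposable. If $p$ is odd and $m$ is
even, suppose that $W\not\cong\Sigma W$. For a $kC$-module $U$, let $\nu(U)$ be the
number of summands isomorphic to $W$ or $\Sigma W$ in a decomposition of $U$ in $\CD_C$.
There is a trace $\tau_W$ of degree $m$ for $C$ such that, for $f\in\CE^m(U,U)$,

\smallskip\noindent (i) $\tau_W(f)=0$ if $\nu(U)=0$;

\smallskip\noindent (ii) $\tau_W(f)\neq 0$ if $\nu(U)=1$ and $f$ is invertible in
$\CE^*_\lambda(U,U)$.
\end{Lemma}

\begin{proof}
Apply (\ref{residue}) to $\Gamma=\CE^*_\lambda(W,W)$, graded by parity, and make $k$ a
$\Gamma/J$-module, with $t$ acting as $1$ in the second case. Let $N(U)$ consist of those
$a\in\CE^*_\lambda(W,U)$ with $ba\in J$ for all $b\in\CE^*_\lambda(U,W)$, and set
$$S(U)=(\CE^*_\lambda(W,U)/N(U))\ten_{\Gamma/J}k\ .$$
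This is additive and functorial for morphisms of all degrees. Evaluating it on
indecomposable objects gives $\dim_kS(U)=\nu(U)$. If $p=2$ or $m$ is odd, the signs in
the definition of a trace are trivial, and we let $\tau_W(f)$ be the trace of $S(f)$.
Otherwise $\Gamma/J=k$, so $S(U)$ is graded by parity, and we let $\tau_W(f)$ be the
trace of $S(f)$ on the even part minus its trace on the odd part.
\end{proof}

\begin{Proposition} \label{family}
Let $m\geq 1$ and $H\leq C$. Suppose either that $H$ is isomorphic to $C_p\times C_p$
with $p$ odd, to $C_2\times C_2\times C_2$ or to $C_4\times C_2$, and $E$ is its largest
elementary abelian subgroup; or that $H\cong D_8$ and $E=Z(H)$. Then there are
$kH$-modules $X_j$ and elements $f_j\in\CE^m(X_j,X_j)$, for $j\geq 1$, with the following
properties.

\smallskip\noindent (i) The element $f_j$ is invertible in $\CE^*_\lambda(X_j,X_j)$.

\smallskip\noindent (ii) In $\CD_H$ we have $X_j\cong W_j\oplus N_j$, with $W_j$
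indecomposable, $\dim W_j\geq 2$ and $\dim N_j\leq 1$. If $p$ is odd and $m$ is even,
then $W_j\not\cong\Sigma W_j$.

\smallskip\noindent (iii) The $W_j$ belong to infinitely many isomorphism classes.

\smallskip\noindent (iv) Let $\mu\in V_E$ be generic and not in $k\lambda$. In the
category formed with $\mu$ instead of $\lambda$, the module $X_j$ is a summand of a
direct sum of shifts of $k$.
\end{Proposition}

\begin{proof}
In each case $X_j$ is the cone of a morphism $\varphi:F\to F'$, and there are
self-extensions $\epsilon$ of $F$ and $\epsilon'$ of $F'$, of degree $m$, which are
invertible in $\CE^*_\lambda$ and satisfy $\epsilon'\varphi=\varphi\epsilon$. Completing
them to a morphism of triangles gives $f_j$, and (i) follows from the five lemma. We
write morphisms between sums of shifts of $k$ as matrices over $\hat H^*(H;k)$.

Suppose first that $H$ is abelian. We choose classes $\pi$ and $u$ as follows.
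If $p$ is odd, then $H^*(H;k)=k[\eta,\pi]\ten\Lambda(u,v)$, where the generators
$\eta$, $\pi$ of degree $2$ are chosen with $\pi(\lambda)=0\neq\eta(\lambda)$.
For $C_2\times C_2\times C_2$ let $\pi$, $u$ be independent classes of degree $1$
vanishing at $\lambda$.
For $C_4\times C_2$ we have $H^*(H;k)=k[x,\pi]\ten\Lambda(u)$ with $|x|=|u|=1$ and
$|\pi|=2$. Here $x(\lambda)\neq 0$, so after adding a multiple of $x^2$ to $\pi$ we may
assume $\pi(\lambda)=0$.

In all three cases the common zero set of $\pi$ and $u$ in $V_E$ is $k\lambda$. The ring
$O=O_H$ is a power series ring, or an exterior algebra over one, with $\pi$ among the
power series variables and with $u$ (and $v$) among the remaining variables. Let $\fn$ be
its maximal ideal.

If $p=2$ or $m$ is even, take
$$F=k\ ,\qquad F'=\Sigma^{j|\pi|}k\oplus\Sigma k\ ,\qquad
\varphi=\begin{pmatrix}\pi^j\\ u\end{pmatrix}\ ,$$
and let $\epsilon$, $\epsilon'$ be given by a class in $H^m(H;k)$ which is nonzero at
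$\lambda$. If $p$ and $m$ are odd, take $F=k\oplus\Omega k$. The matrix
$\gamma=\left(\begin{smallmatrix}0&\eta\\ 1&0\end{smallmatrix}\right)$ is an element of
$\CE^1(F,F)$ with square $\eta$. Set
$$F'=\Sigma^{2j}F\oplus\Sigma F\ ,\qquad
\varphi=\begin{pmatrix}\pi^j1_F+u\gamma^{2j-1}\\ v1_F\end{pmatrix}\ ,\qquad
\epsilon=\gamma^m\ ,\qquad\epsilon'=\diag(\gamma^m,\gamma^m)\ .$$
At a point $\mu$ as in (iv), one of the two components of $\varphi$ is invertible. So
$\varphi$ becomes a split monomorphism, which proves (iv).

Since $\pi$ is not a zero divisor (and $u^2=0$ for odd $p$), $\varphi$ is injective on
$\bH(F)$. Its entries lie in $\fn$, so
$$0\longrightarrow\bH(F)\longrightarrow\bH(F')\longrightarrow\bH(X_j)\longrightarrow 0$$
is a minimal free resolution over $O$. The ideal $I$ generated by the entries of
$\varphi$ is therefore an invariant of $\bH(X_j)$. It is $(\pi^j,u)$ in the first
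construction and $(\pi^j,u,v)$ in the second, and so it determines $j$. Comparing ranks
shows that $\bH(X_j)$ has full support, whence $\dim X_j\geq 2$. If $p$ is odd and $m$ is
even, the module of relations has one even generator and no odd one, so
$X_j\not\cong\Sigma X_j$.

We claim that $X_j$ is indecomposable in $\CD_H$; then (ii) and (iii) hold with $N_j=0$.
An even endomorphism of $\bH(X_j)$ lifts to even endomorphisms $e$ of $\bH(F)$ and $e'$
of $\bH(F')$ with $e'\varphi=\varphi e$. Denote reduction modulo $\fn$ by a bar. The
listed generators of $I$ are a basis of $I/\fn I$, and we compare their coefficients in
$e'\varphi=\varphi e$. In the first construction this shows that $\bar e'$ is the scalar
$\bar e$. In the second, the coefficients of $\pi^j$ and $v$ give
$\bar e'=\diag(\bar e,\bar e)$. The coefficient of $u$ then shows that $\bar e$ commutes
with the invertible antidiagonal matrix $\bar\gamma^{2j-1}$. As $e$ is even, $\bar e$ is
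diagonal, so again $\bar e'$ is a scalar. By Nakayama's lemma $\bH(X_j)$ has no
nontrivial even idempotent, and the claim follows.

Now let $H=D_8$, so that (iv) is vacuous. We have $H^*(H;k)=k[x,y,w]/(xy)$ with
$|x|=|y|=1$ and $|w|=2$. The kernel $K$ of $y$ is a Klein four group. We have
$H^*(K;k)=k[x,v]$, where $w$ restricts to $v^2+xv$ and $H/K$ exchanges $v$ and $v+x$.
The classes $x$, $y$ vanish at $\lambda$, while $v$, $w$ do not. Let $Y=\Ind_K^Hk$ and
identify $\CE^*(k,Y)$ with $\hat H^*(K;k)$. Take
$$F=k\oplus\Omega k\ ,\qquad F'=\Sigma^jY\ ,\qquad \varphi=(x^j,\ x^jv)\ .$$
With $\gamma=\left(\begin{smallmatrix}0&w\\ 1&x\end{smallmatrix}\right)$ and
$\gamma'=\Ind_K^H(v)$ we have $\gamma'\varphi=\varphi\gamma$, and we let $\epsilon$,
$\epsilon'$ be the $m$-th powers of $\gamma$, $\gamma'$. The case $m=1$ of (i) shows that
$X_j\cong\Sigma X_j$ in $\CD_H$.

Set again $O=O_H$, with maximal ideal $\fn$; the odd elements of $O$ lie in $\fn$. The
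ring $O_K$ is free over $O/yO$ with basis $1,v$, and $yO\cong O/xO$. So the triangle
defining $X_j$ gives an exact sequence
$$0\longrightarrow O_K/x^jO_K\longrightarrow\bH(X_j)\longrightarrow L
\longrightarrow 0\ ,$$
where $L$ is free over the two-dimensional domain $O/xO$, on one even and one odd
generator. Thus $\dim X_j=2$, and $L$ is the quotient of $\bH(X_j)$ by its largest
submodule of dimension at most $1$.

The restriction of $\varphi$ to $K$ is
$x^j\left(\begin{smallmatrix}1&v\\ 1&v+x\end{smallmatrix}\right)$, which is equivalent to
$\diag(x^j,x^{j+1})$. Hence $\Res^H_KX_j\cong B_j\oplus B_{j+1}$ in $\CD_K$, where $B_i$
is the cone of $x^i:k\to\Sigma^ik$. Since $\bH(B_i)=O_K/x^iO_K$, the $B_i$ are
indecomposable and pairwise nonisomorphic. Also $B_i\cong\Sigma B_i$, through $v$.
Restriction to $K$ kills no nonzero object $W$ of $\CD_H$. Indeed, if $\Res^H_KW=0$, then
the extension $0\to k\to Y\to k\to 0$ shows that $y\in\fn$ acts bijectively on $\bH(W)$.

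If $X_j$ is indecomposable in $\CD_H$, set $W_j=X_j$. Otherwise it has exactly two
indecomposable summands, restricting to $B_j$ and $B_{j+1}$. As $X_j\cong\Sigma X_j$,
each of them is isomorphic to its own shift. So each contributes to $L/L\fn$ a subspace
whose even and odd parts have equal dimension. One contribution must then be zero. The
corresponding summand $N_j$ has dimension at most $1$, and we let $W_j$ be the other one.
This proves (ii). Finally (iii) holds because $B_j$ or $B_{j+1}$ is a summand of
$\Res^H_KW_j$.
\end{proof}

\section{On some nilpotent self-extensions of periodic modules} \label{nilpotent}

The modules in this section are arbitrarily large perturbations of direct sums of a fixed
module and its shift. The following lemma gives bounds which do not depend on their size.

\begin{Lemma} \label{perturb}
Let $T_0=(F,d_0)$ be a complete resolution. Let $\delta$ and $\theta$ be endomorphisms of
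the graded module $F$, of degrees $1$ and $0$. Suppose that $\theta$ commutes with $d_0$
and $\delta$, that $\theta^N=0$, and that $d_0\delta+\delta d_0+\theta\delta^2=0$. Then
$T=(F,d_0+\theta\delta)$ is a complete resolution. If an element $z$ of even degree in
the graded center vanishes on $T_0$, then $z^{2N}$ vanishes on $T$.
\end{Lemma}

\begin{proof}
Set $d=d_0+\theta\delta$. Then $d^2=0$, and
$$\begin{pmatrix}1&0\\ \delta&1\end{pmatrix}\begin{pmatrix}d&\theta\\ 0&-d\end{pmatrix}=
\begin{pmatrix}d_0&\theta\\ 0&-d_0\end{pmatrix}\begin{pmatrix}1&0\\ \delta&1\end{pmatrix}
\ .$$
So the cone of $\theta:T\to T$ is isomorphic to that of $\theta:T_0\to T_0$, and is
exact. Thus $\theta$ is both bijective and nilpotent on the homology of $T$, which must
be zero. If $z$ vanishes on $T_0$, then $z^2$ vanishes on the cone. Hence the composite
of $z_T^2$ with the map from $T$ to the cone is zero, and $z_T^2=\theta b$ for some $b$.
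As $z$ is central, $z_T^{2N}=\theta^Nb^N=0$.
\end{proof}

For the rest of this section $C=\langle g\rangle\times Q$ has order greater than $4$, and
both factors are nontrivial. If $C$ has a direct factor of order $p$, we choose the
decomposition so that $g$ has order $p$. Let $q$ be the order of $g$ and $E$ the largest
elementary abelian subgroup of $Z(C)$. By our choice, $E$ lies in the Frattini subgroup
of $C$ if $q>p$.

Set $A=kC$ and $\xi=g-1$. Then $A=\tilde A/\xi^q\tilde A$, where $\tilde A$ is the
polynomial ring $kQ[\xi]$. Let $\eta$ be the resulting central element of degree $2$ from
Lemma \ref{operators}, and let $\partial$ be the derivation $d/d\xi$ of $A$. Choose a
basis $e_1,\dots,e_l$ of $E\cap Q$, and scalars $\alpha_i\in k$ such that
$1,\alpha_1,\dots,\alpha_l$ are linearly independent over $\F_p$. Set
$$x=\xi^{q/p}+\sum_{i=1}^l\alpha_i(e_i-1)\ ,\qquad M=A/xA\ .$$
The element $x$ is central, and $x^p=\xi^q$ in $\tilde A$. In $A$, the element $1+x$
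generates a cyclic shifted subgroup of $kE$. As in \cite[\S 3]{LS}, the module $M$ is
indecomposable, with a complete resolution whose differentials are alternately $x$ and
$x^{p-1}$. On this resolution $\eta$ is given by identity matrices, so $\eta_M$ is
invertible.

\begin{Proposition} \label{powers}
Let $m\geq 1$. Set $r=2$ if $pm$ is odd, and $r=1$ otherwise. There is
$D\in Z^r(\modbar(A))$ such that for every power $w>1$ of $p$ there are a complete
resolution $T$ and a nilpotent element $f\in\CE^{-m}(T,T)$ with the following properties.

\smallskip\noindent (i) The complex $T$ arises as in Lemma \ref{perturb}, with $N=3|C|$,
from a direct sum $T_0$ of copies of $M$ and $\Sigma M$.

\smallskip\noindent (ii) We have $\langle D\,\eta^{(mw-r-1)/2}f^w\rangle\neq 0$.
\end{Proposition}

\begin{proof}
All matrices below have entries in the group algebra of the abelian group generated by
$Z(C)$ and one element $g'\in Q$. We will choose a square matrix $c$, of size $1$ if
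$r=1$ and of size $4$ if $r=2$, with $c^{|C|}=0$. Let $L=w+r(w+1)$ and form the
$L\times L$ block matrices
$$h=\begin{pmatrix}0&&&c\\ 1&0&&\\ &\ddots&\ddots&\\ &&1&0\end{pmatrix}\ ,\qquad
\theta=h^{w+1}\ .$$
A matrix of the size of $c$ also denotes the block scalar matrix which it defines. Then
$h^L=c$ and $\theta^{r+1}=ch$, so $h$ is nilpotent and $\theta^{3|C|}=0$. The matrix
$h^{L-1}\partial(h)$ has $\partial(c)$ as its last diagonal block, and all its other
blocks are zero.

Both $h$ and $\partial(h)$ move the blocks cyclically by one step. Consider a product of
block scalars, one factor $h^w$, and $i<L$ factors equal to $\theta$ or
$\partial(\theta)$. Its trace is zero unless $L$ divides $w+i(w+1)$. As $w+1$ is prime to
$L$, {\it such a product has trace zero unless $i=r$}. Note that $L>\max(p,3)$ and
$L\equiv r$ modulo $p$.

\smallskip
{\it The case $r=1$.} Set $y=e_1-1$. If $q>p$, let $c=\xi$. If $q=p$, then $|Q|>2$, and
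we let $c=g'-1$ with $g'\in Q\smallsetminus\{1,e_1^{-1}\}$. Let $T^i=A^L$, with
differential $T^i\to T^{i+1}$ equal to $x+y\theta$ for even $i$ and to
$(x+y\theta)^{p-1}$ for odd $i$. Over $\tilde A$ we have $(x+y\theta)^p=\xi^q$, even with
an indeterminate in place of $\theta$. This gives (i), and shows that $\eta_T$ is given
by identity matrices.

Let $f$ have all its components equal to $h$. It is a cocycle of degree $-m$, because $m$
is even or $p=2$. For $z_0\in Z(A)$ we get
$\langle z_0\partial\,\eta^{(mw-2)/2}f^w\rangle=s(z_0\Theta)$, where
\begin{align*}
\Theta&=\tr\big((x+y\theta)^{p-1}(\partial(x)+y\,\partial(\theta))h^w\big)\\
&=(p-1)x^{p-2}\partial(x)\,y\,\tr(h^L)+(w+1)x^{p-1}y\,\tr(h^{L-1}\partial(h))\\
&=\partial(x^{p-1}c)\,y\ .
\end{align*}
Thus $\Theta=x^{p-1}y$ if $q>p$, and $\Theta=-x^{p-2}yc$ if $q=p$.

\smallskip
{\it The case $r=2$.} Choose a homomorphism $\chi:C\to\F_p$ and $g'\in Q$ with
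$\chi(g)=0$ and $\chi(g')=1$. Let $q'$ be the order of $g'$ and set $y=g'-1$. Let
$c_0=\xi$ if $q>p$, and $c_0=1$ if $q=p$. Denote by $\partial_\chi$ the derivation of $A$
sending $a\in C$ to $\chi(a)a$, and set
$\partial'=\partial_\chi-\partial_\chi(x)\partial$. This is a derivation, as
$\partial_\chi(x)$ is central. We have $\partial_\chi(x)=0$ if $q>p$, and
$\partial(x)=1$ if $q=p$. In both cases
$$\partial'(x)=\partial'(c_0)=0\ ,\qquad\partial'(y)=1+y\ ,\qquad\partial(y)=0\ .$$
Set
$$\sigma=\begin{pmatrix}1&0\\ 0&-1\end{pmatrix}\ ,\qquad
B=\begin{pmatrix}0&x^{p-2}\\ 1&0\end{pmatrix}\ ,\qquad
Y_0=\begin{pmatrix}0&y^{q'-1}\\ y&0\end{pmatrix}\ ,$$
$$X=xB\ten 1\ ,\qquad Y=\sigma\ten Y_0\ ,\qquad c=c_0B\ten\sigma\ .$$
The matrix $\sigma$ anticommutes with $B$ and $Y_0$. So over $\tilde A$ we have
$X^2=\xi^q$ and $Y^2=XY+YX=0$, and $c$ commutes with $X$ and $Y$. Over $A$ we have
$c^{2p}=0$, since $c^2=c_0^2x^{p-2}$. Let $T^i=A^{4L}$, with all differentials equal to
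$d=X+\theta Y$. The complex with all differentials equal to $xB$ is the sum of complete
resolutions of $M$ and $\Sigma M$, so (i) holds with $\delta=Y$. Again $\eta_T$ is given
by identity matrices.

Let $f$ have the component $(-1)^ih$ on $T^i$. It is a cocycle of degree $-m$, because
$m$ is odd. Write $Y'=\partial'(Y)$. Since $\partial'(h)=0$, the matrix $h$ commutes with
$Y'$, and $\partial'(d)=\theta Y'$. For $z_0\in Z(A)$ we get
$\langle z_0\partial\partial'\eta^{(mw-3)/2}f^w\rangle=\pm s(z_0\Theta)$, where
\begin{align*}
\Theta&=\tr\big((X+\theta Y)(\partial(X)+\partial(\theta)Y)\,\theta Y'h^w\big)\\
&=\tr\big(\theta Y\partial(X)\theta Y'h^w\big)+
\tr\big(X\partial(\theta)Y\theta Y'h^w\big)\\
&=L\,\tr\big(Y\partial(X)Y'c\big)+(w+1)\,\tr\big(X\partial(c)YY'\big)\ .
\end{align*}
The traces in the last line are those of $4\times 4$ matrices. We have
$$\tr(\partial(xB)B)=2x^{p-2}\partial(x)+x\,\partial(x^{p-2})=0\ .$$
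The first tensor factor of $Y\partial(X)Y'c$ is $-c_0\partial(xB)B$, so the first trace
vanishes. The same identity gives
$\tr(xB\,\partial(c_0B))=\partial(\tr(xc_0B^2))=2\partial(c_0x^{p-1})$. Moreover
$YY'=1\ten y^{q'-1}\sigma$. Hence
$$\Theta=4\,\partial(c_0x^{p-1})\,y^{q'-1}\ .$$
This is $4x^{p-1}y^{q'-1}$ if $q>p$, and $-4x^{p-2}y^{q'-1}$ if $q=p$.

\smallskip
In every case $\Theta$ is independent of $w$, and is a polynomial in $\xi$ over $kQ$ of
degree less than $q$. Its leading coefficient is a nonzero scalar multiple of one of
$$e_1-1\ ,\qquad(e_1-1)(g'-1)\ ,\qquad(g'-1)^{q'-1}\ ,$$
and $s$ is nonzero on each of these. Applying $s$ to the coefficient of a fixed power of
$\xi$ is a symmetric linear form on $A$, so it has the form $a\mapsto s(z_0a)$ with
$z_0\in Z(A)$. We can thus choose $z_0$ with $s(z_0\Theta)\neq 0$. Then (ii) holds with
$D=z_0\partial$ if $r=1$, and with $D=z_0\partial\partial'$ if $r=2$, the products being
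taken in the graded center.
\end{proof}

\section{Proof of Theorem \ref{negative}}

Set $m=-n-1\geq 1$. The group $P$ has subgroups $E\leq H$ as in Proposition
\ref{family}. This is clear for odd $p$. For $p=2$, take for $H$ a subgroup of order $8$
containing a Klein four group, and choose it abelian if possible. If this is not
possible, then the Klein four subgroups of $P$ are self-centralising. In that case
$E=Z(H)=Z(P)$, and $P$ is dihedral or semidihedral by a theorem of Suzuki
\cite[III.14.23, III.11.9]{Hup}. Set $C=C_P(E)$; thus $C=P$ if $H$ is not abelian.

Choose a set $\Lambda$ of generic points of $V_E$ representing the $N_P(E)$-orbits of
lines spanned by generic points. If $H$ is abelian, then $E$ has rank at least $2$, and
$|\Lambda|=|k|$. For $\lambda\in\Lambda$ we add an index $\lambda$ to the notation of
Section \ref{local}. Let $\CF_\lambda$ be the set of isomorphism classes of
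indecomposable summands in $\CD_{C,\lambda}$ of the modules $\Ind_G^Ck$ and
$\Sigma\Ind_G^Ck$, for $G\leq C$. This set is finite.

The objects $\tilde W_{\lambda,j}=\Ind_H^CW_{\lambda,j}$ satisfy the hypotheses of Lemma
\ref{multiplicity}, by Lemma \ref{green}. They belong to infinitely many isomorphism
classes, since $W_{\lambda,j}$ is a summand of $\Res^C_H\tilde W_{\lambda,j}$. So there
is an infinite set $J_\lambda$ of indices $j$ for which they lie outside $\CF_\lambda$
and are pairwise nonisomorphic, even up to shift. For $j\in J_\lambda$ define a trace of
degree $m$ for $P$ by
$$\tau_{\lambda,j}=\tau_{\tilde W_{\lambda,j}}\circ\Res^P_C\ .$$
It vanishes on the self-extensions of $k$, because $k\in\CF_\lambda$. It vanishes on
those of periodic modules, because $\dim\tilde W_{\lambda,j}\geq 2$. We claim that for
$\mu\in\Lambda$ and $i\in J_\mu$,
\begin{equation} \label{diagonal}
\tau_{\lambda,j}(\Ind_H^Pf_{\mu,i})\neq 0\quad\mbox{if and only if}\quad
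(\lambda,j)=(\mu,i)\ .
\end{equation}

Indeed, $\Res^P_C\Ind_H^Pf_{\mu,i}$ is diagonal with respect to the Mackey decomposition
$$\Res^P_C\Ind_H^PX_{\mu,i}=\bigoplus_{t\in H\backslash P/C}
\Ind_{C\cap H^t}^C\Res^{H^t}_{C\cap H^t}X_{\mu,i}^t\ .$$
Consider a term with $t\notin C$ or $\mu\neq\lambda$; such terms occur only for abelian
$H$. It is zero in $\CD_{C,\lambda}$ unless $E\leq H^t$. In that case $E^t=E$ and
$H^t\leq C$. Moreover $\lambda\notin k\mu^t$, by Lemma \ref{points} (ii) and the choice
of $\Lambda$. By Proposition \ref{family} (iv), all summands of this term in
$\CD_{C,\lambda}$ lie in $\CF_\lambda$. So it contributes nothing to the trace. What is
left is the term with $t=1$ for $\mu=\lambda$, which is
$\tilde W_{\lambda,i}\oplus\Ind_H^CN_{\lambda,i}$. Its second summand has dimension at
most $1$, and (\ref{diagonal}) follows from Lemma \ref{multiplicity}.

Let $U$ run over the isomorphism classes of $kP$-modules. Let $S$ be the quotient of
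$\bigoplus_U\CE^m(U,U)$ by the span of all $ab-(-1)^{|a||b|}ba$ and of the summands for
which $U$ is $k$ or periodic. By Lemma \ref{duality}, the dual $S^\vee$ is the space of
elements of $\CI^n$ vanishing on all periodic modules. It meets $\CA$ trivially, because
an almost vanishing element of degree $n\neq -1$ is zero on all nonperiodic
indecomposable modules.

By (\ref{diagonal}) the images in $S$ of the $\Ind_H^Pf_{\lambda,j}$ are linearly
independent. So $S$ has infinite dimension, which is at least $|k|$ if $H$ is abelian. By
the Erd\H{o}s--Kaplansky theorem, $S^\vee$ has dimension $|k|^{\dim S}$, and for abelian
$H$ this is at least $2^{|k|}$. On the other hand, there are at most $|k|$ isomorphism
classes of modules, so $Z^n$ has at most $|k|^{|k|}=2^{|k|}$ elements. This proves
Theorem \ref{negative}.

\section{Proof of Theorem \ref{alldegrees}}

The hypothesis implies that $P$ has rank at least $2$ and is not a Klein four group. By
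Theorem \ref{negative} and Proposition \ref{minusone} we may assume $n\geq 0$. Set
$m=n+1$. Let $C$ be the centraliser in the hypothesis, and use the notation of Section
\ref{nilpotent}. The group $E$ is central in $C$ and contains the given elementary
abelian subgroup, so $C=C_P(E)$. We have
$$\Res^P_C\Ind_C^P=\Id\oplus\Psi\ ,\qquad\Psi=-\ten_{kC}k[P\smallsetminus C]\ .$$
The first step is to find a central element which removes the contribution of $\Psi$.

The module $M$ is induced from $kE/xkE$. The variety of $kE/xkE$ is a line $k\lambda$
\cite[\S 5.8]{Ben}, and $\lambda$ is generic by the choice of the $\alpha_i$. Let $\fm$
be its image in $V_C$, which lies in the variety of $M$. By the Mackey formula, the
nonzero points in the variety of $\Psi(M)$ come from the lines $k\lambda^t$ with
$t\notin C$ and $E^t\leq C$. By Lemma \ref{points} (ii), $\fm$ is not among them. So
there is $\zeta\in H^{2e}(C;k)$, with $e>0$, which vanishes on the variety of $\Psi(M)$
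but not at $\fm$. It acts nilpotently on $\Psi(M)$, while $\zeta_M\eta_M^{-e}$ is a
nonnilpotent element of the local algebra $\Endbar_A(M)$. After rescaling $\zeta$ and
raising it to a $p$-power, we may assume that
$$\zeta_{\Psi(M)}=0\ ,\qquad\zeta_M=\eta_M^e\ .$$
Fix a power $\rho\geq 6|C|$ of $p$. For a power $w>1$ of $p$, let $T_w$ and $f_w$ be
given by Proposition \ref{powers}. The functor $\Psi$ is exact and preserves free
modules, so it preserves the hypotheses of Lemma \ref{perturb}. Applying that lemma to
$\zeta-\eta^e$ and to $\zeta$, we obtain, for all $w$,
$$\zeta^\rho=\eta^{e\rho}\ \mbox{ on }T_w\ ,\qquad\zeta^\rho=0\ \mbox{ on }\Psi(T_w)\ .$$

Let $w$ be so large that $i=(mw-r-1)/2-e\rho$ is nonnegative. The central element
$z_w=D\,\zeta^\rho\eta^i$ has degree $mw-1$. By Lemmas \ref{duality} and \ref{roots},
$$\tau_w(f)=\langle z_w\,\Res^P_C(f)^w\rangle^{1/w}$$
is a trace of degree $-m$ for $P$, and so defines an element of $Z^n$. The self-extension
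$F_w=\Ind_C^Pf_w$ is nilpotent, and
$$\tau_w(F_w)^w=\langle z_wf_w^w\rangle+\langle z_w\Psi(f_w)^w\rangle=
\langle D\,\eta^{(mw-r-1)/2}f_w^w\rangle\neq 0\ .$$
Choose such powers $w_1<w_2<\cdots$ so that $F_{w_a}^{w_b}=0$ whenever $a<b$. Then
$\tau_{w_b}(F_{w_a})=0$ for $a<b$. Given a nontrivial finite linear combination of the
$\tau_{w_b}$, let $a$ be the least index with a nonzero coefficient. The combination is
nonzero on the nilpotent element $F_{w_a}$. By Lemma \ref{avtraces} (ii), it does not
correspond to an almost vanishing element. Thus the $\tau_{w_b}$ give linearly
independent elements of $\bar Z^n$, which proves Theorem \ref{alldegrees}.

\begin{proof}[Proof of Corollary \ref{examples}]
In (i) apply the theorem to the trivial subgroup, and in (iii) to the given subgroup. In
(ii), let $g$ have order $p$ and lie outside a maximal subgroup $K$. Then
$C_P(g)=\langle g\rangle\times C_K(g)$, and $C_K(g)\neq 1$ because $K\neq 1$.
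\end{proof}

\section{Rank 1}

We conclude with the proof of Corollary \ref{generation}. As $\CA$ is an ideal, the
subalgebra generated by Tate cohomology and $\CA$ is $\hat H^*(P;k)+\CA$. In rank at
least $2$ the corollary therefore follows from Theorem \ref{negative} and
\cite[Theorem 1.3]{LS}. A group of rank $1$ is cyclic or generalised quaternion. For a
cyclic group $\langle g\rangle$ of order $q$, let $J_i$ be the indecomposable module of
dimension $i$. Then $\Omega J_i=J_{q-i}$, and the stable endomorphism $g-1$ of $J_i$ has
nilpotency index $\min(i,q-i)$.

If $|P|\leq 3$, every indecomposable nonprojective module is a shift of $k$, so $\CI=0$.
If $P$ is cyclic of order $4$, then the elements of $\CI$ vanish on $J_1$ and $J_3$, and
the noninvertible endomorphisms of $J_2$ factor through $J_1$. Hence $\CI\subseteq\CA$.
In these cases $Z^*=\hat H^*(P;k)+\CA$.

If $P=\langle g\rangle$ has order at least $5$, take $z=g-1$ and $U=J_2$. If $P$ is
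generalised quaternion of order at least $16$, with cyclic subgroup $\langle g\rangle$ of
index $2$, take $z=g+g^{-1}=g^{-1}(g-1)^2$ and $U=\Ind_{\langle g\rangle}^PJ_3$. In both
cases $z\in Z(kP)$ acts as zero on $k$. It is nonzero in $\Endbar_{kP}(U)$, as one sees
by restricting to $\langle g\rangle$. The module $U$ is cyclic, hence indecomposable, and
$\dim_kU\neq\dim_k\Omega U$. So the elements of $\CA^0$ vanish on both $k$ and $U$. Since
$\hat H^0(P;k)=k$, it follows that $z\notin\hat H^0(P;k)+\CA^0$. This completes the proof
of Corollary \ref{generation}.

\end{document}
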